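\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{defi}{Definition}[section]
\newtheorem{tho}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sb}{\mathscr S}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\title{On the free fall of a rigid body in a Navier-Stokes liquid:\\
boundedness of the speed and spatial decay\\ of a suitable weak solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract} - {\small A rigid body of arbitrary shape and weight falls freely through an unbounded viscous liquid. For finite energy data of any size we construct suitable weak solutions. For every such solution, the velocity and the spin of the body are bounded for all times, eventually by a constant independent of the data, and the body descends at a linear rate on every long time interval. If the initial velocity decays like $|x|^{-\alpha}$, $\alpha\in(1,2]$, the possible turbulence stays forever within a fixed distance from the body. Beyond that distance the velocity decays with the same exponent with respect to the parabolic distance from the trajectory. The exponent $2$ is optimal, and the leading term produced by the body depends only on its weight and on its trajectory.}

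\section{Introduction}
The subject of this paper is the fall of a rigid body through a viscous liquid that fills the rest of the space:
\begin{equation}\label{NS}
\begin{gathered}
v_t+v\cdot\nabla v+\nabla\pi=\Delta v,\quad \nabla\cdot v=0\quad\mbox{in }\R^3\setminus\Sb(t),\\
v=X'+\omega\times(x-X)\ \mbox{ in }\Sb(t),\qquad v\to0\ \mbox{ as }|x|\to\infty,\qquad v(0)=v_\circ,\\
\frac d{dt}\int_{\Sb(t)}\varrho v=We+\int_{\partial\Sb(t)}\mathbb Sn,\qquad
\frac d{dt}\int_{\Sb(t)}\varrho\,x\times v=X\times We+\int_{\partial\Sb(t)}x\times\mathbb Sn .
\end{gathered}
\end{equation}
Here $ge$ is the gravity, with $|e|=1$, $\pi$ is the pressure minus its hydrostatic part, $\mathbb S:=\nabla v+\nabla v^T-\pi I$, and $n$ points into the liquid. The body occupies $\Sb(t)=X(t)+O(t)\Sb$, where $\Sb$ is the closure of a smooth bounded domain with connected complement. The rotation $O(t)$ has angular velocity $\omega$, and $X(0)=0$, $O(0)=I$. The density $\varrho$ is carried by the motion. Its initial value $\varrho_\circ$ is $1$ in the liquid and lies between two positive constants in $\Sb$.

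We suppose that the effective weight $W:=g\int(\varrho_\circ-1)dx$ is positive; for a rising body one changes the signs of $g$ and $e$. We place the origin so that $\int(\varrho_\circ-1)x\,dx=0$. Then weight and buoyancy reduce to the force $We$ applied at $X(t)$. We call $z:=x\cdot e$ the depth, set $Z:=X\cdot e$, and fix $R_1\geq1$ with $\Sb\subset B_{R_1}$.

The spaces $J^2$ and $J^{1,2}$ consist of the solenoidal fields of $L^2(\R^3)$ and $W^{1,2}(\R^3)$, $P$ is the Helmholtz projector of $\R^3$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\R^3)$. The datum $v_\circ$ always belongs to $J^2$ and is rigid on $\Sb$. Constants named $C$ depend only on $\Sb,\varrho_\circ,g$. Those named $c$ may also depend on $\|v_\circ\|_2$ and, where they are present, on $\alpha,V_\circ,R_0$.

\begin{defi}\label{WS}
A triple $(v,X,O)$ is a weak solution of \eqref{NS} if, for every $T>0$,
\begin{itemize}
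\item[i)] $v\in L^2(0,T;J^{1,2})$ is weakly continuous on $[0,T]$ with values in $J^2$, and $v(0)=v_\circ$;
\item[ii)] $X$ and $O$ are of class $C^1$, and $v=X'+\omega\times(x-X)$ on $\Sb(t)$;
\item[iii)] for $0\le s\le t$,
\[
(\varrho v,\vp)\Big|_s^t=\int_s^t\big[(\varrho v,\vp_\tau)-(\nabla v,\nabla\vp)+(v\cdot\nabla\vp,v)+g((\varrho-1)e,\vp)\big]d\tau
\]
whenever $\vp$ is solenoidal, compactly supported, rigid near $\Sb(\tau)$, and Lipschitz together with all its spatial derivatives.
\end{itemize}
\end{defi}
Weak solutions were constructed by Serre \cite{S}. We need those which obey the local energy inequality of Caffarelli, Kohn and Nirenberg \cite{CKN}.

\begin{defi}\label{SWS}
A weak solution is suitable if, for $s=0$ and for almost all $s>0$ (the admissible instants),
\begin{equation}\label{SEI}
\begin{split}
\int\varrho|v|^2\phi\,dx\Big|_s^t+2\int_s^t\!\!\int|\nabla v|^2\phi\le{}&\int_s^t\!\!\int\big[\varrho|v|^2(\phi_\tau+\Delta\phi)+(|v|^2+2\pi)v\cdot\nabla\phi\big]\\
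&+2W\int_s^t\phi(\tau,X)Z'd\tau
\end{split}
\end{equation}
for all $t\ge s$ and all $\phi\geq0$ such that $\phi,\phi_\tau,\nabla\phi,\nabla^2\phi$ are bounded and $\nabla\phi(\tau)=0$ on $B_{3R_1}(X(\tau))$.
\end{defi}
The pressure of a weak solution is a priori only a distribution in time. Hence \eqref{SEI} is understood after an integration by parts, in the form \eqref{GEI} below.

\begin{tho}\label{EX}
To every $v_\circ$ there corresponds a suitable weak solution.
\end{tho}
For $\phi=1$ this gives the energy inequality in strong form, which Maremonti and Palma \cite{MP} point out as missing for the body-liquid system.

For the Cauchy problem without forces, the possible turbulence of a suitable weak solution ends in a finite time \cite{L} and, for localized data, takes place in a bounded region \cite{CKN}. Crispo and Maremonti \cite{CM} showed that outside this region a decay $|x|^{-\alpha}$, $\alpha\in[1,3)$, of the datum is kept uniformly in time. Deuring \cite{D2} has a related result in exterior domains. These theorems rest on the finiteness of the total dissipation.

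In \eqref{NS} the dissipation never stops, and for large weights the observed motions are unsteady and often chaotic \cite{ERFM}. The energy inequality controls the time averages of $|X'|^2$, but pointwise it gives only $|X'(t)|+\|v(t)\|_2\le c(1+t)^{1/2}$. So the energy accumulated in the wake might come back to the body, speed it up or lift it. Before asking whether the turbulence is confined, one must therefore know whether a falling body has a bounded speed. Our two main theorems answer both questions without any smallness assumption.

\begin{tho}\label{TB}
Every suitable weak solution satisfies, for $0\le s\le t$ and $r\ge0$,
\begin{gather}
|X'(t)|+|\omega(t)|\le C(1+\|v_\circ\|_2),\qquad
\int_{z>Z(t)-r}|v(t)|^2dx\le C(1+r+\|v_\circ\|_2^2),\label{TB1}\\
Z(t)-Z(s)\ge C^{-1}(t-s)-C(1+\|v_\circ\|_2^2).\label{TB2}
\end{gather}
Moreover, there is $T_0$, depending on $v_\circ$, such that for $t\ge T_0$ estimates \eqref{TB1} hold with $\|v_\circ\|_2$ replaced by $0$.
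\end{tho}

The decay of the liquid is measured by the parabolic distance from the past trajectory,
\[
\delta(t,x):=1+\min_{0\le s\le t}\big(|x-X(s)|+\sqrt{t-s}\,\big).
\]
By Theorem \ref{TB}, $|x-X(t)|\le c\,\delta^2$ everywhere, and $|x-X(t)|\le c\,\delta$ for $z\geq Z(t)$.

\begin{tho}\label{TD}
Assume $|v_\circ(x)|\le V_\circ|x|^{-\alpha}$ for $|x|>R_0$, with $\alpha\in(1,2]$. There are $c$ and $R$, depending only on $\Sb,\varrho_\circ,g,\|v_\circ\|_2,\alpha,V_\circ,R_0$, such that every suitable weak solution satisfies
\begin{equation}\label{TD1}
|v(t,x)|\le c\,\delta(t,x)^{-\alpha}\quad\mbox{for all $t>0$ and almost all $x$ with }|x-X(t)|>R .
\end{equation}
In particular, every singular point $(t,x)$ has $|x-X(t)|\le R$.
\end{tho}

\begin{coro}\label{CO}
Let $\alpha=2$, and let $\Gamma(t,x)$ be the Oseen tensor, that is, the kernel of $e^{t\Delta}P$. Then $\|v(t)\|_2^2\le c\log(2+t)$ and, in the region of \eqref{TD1},
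\begin{equation}\label{CO1}
\Big|v(t,x)-e^{t\Delta}v_\circ(x)-W\int_0^t\Gamma(t-s,x-X(s))\,e\,ds\Big|\le c\,\delta^{-3}\log(2\delta).
\end{equation}
\end{coro}
The exponent $2$ cannot be improved, even for $v_\circ=0$. Indeed, near $x=Kte$, with $K$ large and fixed, the integral in \eqref{CO1} is of exact order $t^{-2}$, while $\delta$ is of order $t$. We claim neither regularity near the body nor convergence to a steady fall. The latter is not expected for large $W$.

The proofs have two main ingredients. The first is that the work of gravity is a function of the depth. If in \eqref{SEI} we use weights depending on $z$ alone, this work is an exact derivative, up to an error caused by the spreading of the weight. The error is absorbed by the dissipation, which is bounded below on average because the liquid has to carry the body. A descending induction on the length scale then gives Theorem \ref{TB}.

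The second ingredient concerns the wake. Its energy per unit depth is scale invariant and is not small, so that neither \cite{CKN} nor the criteria of eventual regularity in \cite{BT} apply. In Lemma \ref{LW} we prove that it nevertheless tends to zero with the age of the wake.

We borrow the local pressure from Wolf \cite{W}, the use of polynomial weights in the energy inequality from \cite{CKN,FL}, and the splitting into low and high frequencies from Schonbek \cite{Sc}. The iteration in Lemma \ref{LE} is a variant of the one in \cite{CKN}; see \cite{KMT} for its use up to the initial time.

We finally recall the closest results. Steady falls exist for every weight \cite{We,S}; see the survey \cite{G}. Without gravity, the decay of small motions is studied in \cite{EMT}. For a body in prescribed motion, the wake of steady flows is described in \cite{F,B,GK}, and that of certain strong unsteady flows in \cite{D1}. Time-periodic flows with a drift are treated in \cite{E}, and the convergence of weak solutions to a small steady flow in \cite{HM}. Grunau \cite{Gr} proved that suitable weak solutions past an obstacle are bounded for large $|x|$, on a given bounded time interval. We know of no earlier pointwise bound, uniform in time, for the unsteady fall of a body of arbitrary weight.

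In sec.\,2 we rewrite the problem in the whole space and prove Theorem \ref{EX}. In sec.\,3 we establish the weighted energy inequality, from which Theorem \ref{TB} is deduced in sec.\,4. The energy of the wake is studied in sec.\,5. Theorem \ref{TD} and Corollary \ref{CO} are proved in sec.\,6 and sec.\,7.

\section{Preliminary results on the pressure field and existence of a suitable weak solution}
We set
\[
q:=|x-X(t)|,\qquad m(t):=\|v(t)\|_{L^2(q<4R_1)},\qquad\mbox{so that}\quad|X'|+|\omega|\le Cm .
\]
Fix a radial $\eta\in C_0^\infty(B_{2R_1})$ equal to $1$ on $B_{R_1}$, and define
\[
K\vp:=\nabla\times\Big(\eta(x)\int_0^1\vp(\theta x)\times\theta x\,d\theta\Big).
\]
The field $K\vp$ is solenoidal and supported in $B_{2R_1}$. If $\nabla\cdot\vp=0$, it equals $\vp$ on $B_{R_1}$. Let $K_t$ be the same operator centered at $X(t)$. We introduce the distributions
\[
\langle F_0,\vp\rangle:=(v,K_t\vp),\quad
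\langle F_1,\vp\rangle:=-(v,(\partial_t+\Delta)K_t\vp)-(v\cdot\nabla K_t\vp,v),\quad F:=F_1+\Delta F_0 .
\]
They are supported in $\{q\le2R_1\}$ and, with norms taken on this ball,
\begin{equation}\label{F}
|\langle F_0,\vp\rangle|\le Cm\|\vp\|_{C^1},\qquad|\langle F_1,\vp\rangle|\le C(m+m^2)\|\vp\|_{C^3}.
\end{equation}

\begin{lemma}\label{LR}
A weak solution satisfies, in the sense of distributions on $(0,\infty)\times\R^3$,
\begin{equation}\label{EQ}
(v-PF_0)_t=\Delta v-P\nabla\cdot(v\otimes v)+PF_1 .
\end{equation}
For all $0\le s<t$ it admits the representation
\begin{equation}\label{RF}
\begin{gathered}
v(t)=e^{(t-s)\Delta}v(s)+v_B(s,t)-\int_s^te^{(t-\tau)\Delta}P\nabla\cdot(v\otimes v)d\tau,\\
v_B(s,t):=PF_0(t)-e^{(t-s)\Delta}PF_0(s)+\int_s^te^{(t-\tau)\Delta}PF(\tau)d\tau .
\end{gathered}
\end{equation}
Finally, the vector $b(t)$ with components $b_j:=(\varrho v,K_te_j)$ satisfies
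\begin{equation}\label{MO}
|b|\le Cm,\qquad b_j'=We\cdot e_j-\langle F_1,e_j\rangle .
\end{equation}
\end{lemma}
\begin{proof}
For solenoidal $\vp\in C_0^\infty(\R^3)$, the field $\vp-K_t\vp$ vanishes near $\Sb(t)$. Using it in Definition \ref{WS} we get \eqref{EQ}. This is a heat equation for $v-PF_0$ in a negative Sobolev space, whence \eqref{RF}. The test field $K_te_j$ equals $e_j$ near $\Sb(t)$ and gives \eqref{MO}.
\end{proof}

We recall that $|D^k\Gamma(\mu,x)|\le C(|x|+\sqrt\mu)^{-3-k}$, see \cite{K}. Hence, for $\mu\geq0$,
\begin{equation}\label{KF}
|e^{\mu\Delta}PF_0|+|e^{\mu\Delta}PF|\le C(m+m^2)(q+\sqrt\mu)^{-3}\quad\mbox{if }q+\sqrt\mu\ge4R_1 .
\end{equation}
Set $h:=\Delta^{-1}\nabla\cdot F_0$, $p_1:=\Delta^{-1}\nabla\cdot F_1$ and $p_0:=-\Delta^{-1}\partial_i\partial_j(v_iv_j)$. The functions $h$ and $p_1$ are harmonic for $q>2R_1$, and
\begin{equation}\label{H}
|\nabla h|+q|\nabla^2h|\le Cm\,q^{-3},\qquad|\nabla p_1|\le C(m+m^2)q^{-3}\qquad\mbox{for }q\ge3R_1 .
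\end{equation}
By \eqref{EQ}, for $q>2R_1$ we have $\pi=p_0+p_1+h_t$, and the solenoidal field $u:=v+\nabla h$ solves
\begin{equation}\label{U}
u_t-\Delta u+v\cdot\nabla u+\nabla p_0=f:=v\cdot\nabla\nabla h-\nabla p_1 .
\end{equation}
For $\phi$ as in Definition \ref{SWS}, put $\beta(\tau):=\phi(\tau,X(\tau))$ and $\psi:=\phi-\beta$, which vanishes for $q<3R_1$. Set
\[
\mathcal E:=\int\phi\varrho|v|^2+\int\psi(|u|^2-|v|^2),\qquad
\mathcal D:=\int\phi|\nabla v|^2+\int\psi(|\nabla u|^2-|\nabla v|^2).
\]
The precise meaning of \eqref{SEI} is
\begin{equation}\label{GEI}
\begin{split}
\mathcal E(t)+2\int_s^t\mathcal D\le\mathcal E(s)&+2W\int_s^t\beta Z'+\int_s^t\!\!\int\big[\varrho|v|^2\phi_\tau+(|u|^2-|v|^2)\psi_\tau\big]\\
&+\int_s^t\!\!\int\big[|u|^2\Delta\phi+(|u|^2v+2p_0u)\cdot\nabla\phi+2\psi f\cdot u\big].
\end{split}
\end{equation}
When $h_t$ is integrable in time, \eqref{SEI} and \eqref{GEI} are equivalent: they differ by the identity obtained by testing the equation with $2\psi\nabla h$.

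\begin{proof}[Proof of Theorem \ref{EX}]
In Definition \ref{WS} replace $(v\cdot\nabla\vp,v)$ by $(J_kv\cdot\nabla\vp,v)$, where $J_k$ is a radial mollifier. The new term vanishes for $\vp=v$ and is invariant under rigid changes of frame. So the Galerkin scheme of \cite{S}, in the frame of the body, gives solutions $(v^k,X^k,O^k)$ with $v^k$ bounded in $L^\infty(0,T;J^2)\cap L^2(0,T;J^{1,2})$, uniformly in $k$. The same compactness argument gives a subsequence converging to a weak solution. Here $v^k(t)\to v(t)$ weakly in $L^2$ for all $t$, $v^k\to v$ in $L^2(0,T;L^2_{loc})$, and $(X^k,O^k)\to(X,O)$ in $C^1$.

We show that each $v^k$ satisfies \eqref{GEI} with equality, provided that $J_kv^k$ is used as the transporting velocity there and in $F_1,p_0,f$. We drop the index $k$. The field $V:=X'+\eta(x-X)\,\omega\times(x-X)$ is solenoidal and bounded with its spatial derivatives. Its flow $\Theta_t$ is the rigid motion near the body. Let $\mathcal V$ be the space of the fields of $J^{1,2}$ that are rigid on $\Sb$. For $\tilde\vp\in\mathcal V$, the push-forward $\vp=(\Theta_t)_*\tilde\vp$ is a test field, by density, and $\vp_t=\vp\cdot\nabla V-V\cdot\nabla\vp$. Writing $v=(\Theta_t)_*\tilde v$, we obtain
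\[
\frac d{dt}(\mathcal G\tilde v,\tilde\vp)=\langle\mathcal F,\tilde\vp\rangle,\qquad \mathcal F\in L^2(0,T;\mathcal V'),
\]
where $\mathcal G:=\varrho_\circ D\Theta_t^TD\Theta_t$ is Lipschitz in $t$. Hence $\frac d{dt}(\mathcal G\tilde v,\tilde v)=2\langle\mathcal F,\tilde v\rangle-(\mathcal G'\tilde v,\tilde v)$. Now $(\mathcal G'\tilde v,\tilde v)=2(\varrho v,v\cdot\nabla V)$. Also $(\varrho v,V\cdot\nabla v)=0$, because on $\Sb(t)$ we have $V=v$ and $\nabla v$ is skew. Therefore
\[
\frac d{dt}\int\varrho|v|^2+2\|\nabla v\|_2^2=2WZ' .
\]
Multiply this identity by $\beta$, and add \eqref{U} tested with $2\psi u$, which is allowed since $J_kv$ is bounded. The result is the claimed equality.

Let now $\phi$ have bounded support. We write the equality for $\phi(\tau,x-X^k+X)$ and let $k\to\infty$, calling admissible the instants at which $v^k(s)\to v(s)$ in $L^2_{loc}$. We have $v^k\to v$ in $L^3_{loc}$. Also $p_0^k\to p_0$ in $L^{3/2}_{loc}$, since the sources in $|x|>\lambda$ contribute $O(\lambda^{-3})$ uniformly in $k$. The fields $\nabla h^k,\nabla^2h^k,\nabla p_1^k$ converge almost everywhere and are dominated by \eqref{H}, and every term with $\psi$ contains one of them. The terms $\int\phi\varrho|v(t)|^2$ and $\iint\phi|\nabla v|^2$ are lower semicontinuous. This proves \eqref{GEI} for such $\phi$. The general case follows by a cut-off, because $|v|^3+|p_0|^{3/2}\in L^1((0,T)\times\R^3)$.
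\end{proof}

\section{The generalized energy inequality with weights depending on the depth}
From now on $v$ is any suitable weak solution. Let $I$ be either $\{z_0\}$ or $[z_0,\infty)$, and let $\ell(\tau)\ge8R_1$ be a $C^1$ function with $-1\le\ell'\le0$. We set
\begin{equation}\label{PH}
\begin{gathered}
\Lambda:=(\ell^2+\dist(z,I)^2)^{\frac12},\qquad\Phi:=(\ell/\Lambda)^{\frac52},\qquad\beta(\tau):=\Phi(\tau,X(\tau)),\\
E:=\int\Phi|v|^2dx,\qquad D:=\int\Phi|\nabla v|^2dx .
\end{gathered}
\end{equation}
Since $\Lambda$ is $1$-Lipschitz, $\Phi(x)\le\Phi(y)(1+|x-y|/\ell)^{5/2}$. By Young's inequality for convolutions, for $\mu\le\ell^2$,
\begin{equation}\label{HW}
\|\Phi^{\frac12}e^{\mu\Delta}w\|_2\le C\|\Phi^{\frac12}w\|_2,\qquad
\|\Phi^{\frac12}(w-e^{\mu\Delta}w)\|_2\le C\sqrt\mu\,\|\Phi^{\frac12}\nabla w\|_2 .
\end{equation}

\begin{lemma}\label{LWE}
There are $\gamma,C_0>0$, depending only on $\Sb,\varrho_\circ,g$, with the following property. Let $M\ge1$, let $s$ be admissible, and assume that on $[s,t]$
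\begin{equation}\label{HY}
\ell\ge C_0M,\qquad m^2\le M\ell,\qquad\int_{\dist(z,I)<R}|v|^2dx\le MR\quad\mbox{for all }R\ge\ell .
\end{equation}
Then
\begin{equation}\label{WE}
\gamma\Big[E(t)+\int_s^t(D+\beta+\beta m^2)\Big]\le C(1+E(s))+2W\int_s^t\beta Z'+CM^2\int_s^t\ell^{-2}E .
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta=\zeta(q)\in[0,1]$ be smooth, equal to $0$ for $q\le3R_1$ and to $1$ for $q\ge4R_1$. We use \eqref{GEI} with $\psi=\zeta(\Phi-\beta)$. Then $\phi=\beta+\psi$ is comparable to $\Phi$, and $|\nabla\phi|\le C\Phi/\Lambda$. Put
\[
d:=\Lambda(X)\ge\ell,\qquad\kappa:=(M/\ell)^{\frac12},\qquad S:=D+\ell^{-2}E,\qquad U:=|v|+mq^{-3}1_{q>3R_1}.
\]
We have $m/d\le\kappa$ and $\ell^{-1}\le\kappa$. For $q\le d/2$ the weight $\Phi$ is comparable to $\beta$. For $q>3R_1$ we have $|u|\le CU$ and $\Phi/\beta+\beta/\Phi\le Cq^{5/2}$. Sobolev's inequality gives $\|\Phi^{1/2}v\|_6^2\le CS$. Consequently,
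\begin{equation}\label{A}
\begin{gathered}
\beta m^2\le C\min\{E,S\},\qquad\|\Phi^{\frac12}U\|_2^2\le CE,\qquad\|\Phi^{\frac12}U\|_4^2\le CE^{\frac14}S^{\frac34},\\
\int_{\Lambda<R}U^2\le CMR\quad\mbox{for }R\ge\ell .
\end{gathered}
\end{equation}
For $q\le d/2$ we have $|\psi|\le C\beta q/d$. For $q\ge d/2$ we have $|\psi|\le\Phi+\beta$ and $\beta\le C\Phi(q/d)^{5/2}$, so that $|\psi|\le C\Phi^{1/2}(q/d)^{5/4}$. Since $d^{-3/2}\le\beta^{1/2}\ell^{-3/2}$, Schwarz's inequality gives, for any $w\ge0$,
\begin{equation}\label{B}
\int|\psi|q^{-3}w\le C\beta d^{-1}\|w\|_{L^2(q<d/2)}+C\beta^{\frac12}\ell^{-\frac32}\|\Phi^{\frac12}w\|_2\le C\beta^{\frac12}\ell^{-1}\|\Phi^{\frac12}w\|_2 .
\end{equation}
We examine the terms of \eqref{GEI}.
\begin{itemize}
\item[i)] By \eqref{H} and \eqref{B}, the integrals containing $\psi$ in $\mathcal E$ and $\mathcal D$ are bounded by $C\ell^{-1}E$ and $C\ell^{-1}S$. So, for large $C_0$, $\mathcal E$ is comparable to $E$ and $\mathcal D\ge C^{-1}S-C\ell^{-2}E$.

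\item[ii)] We have $-C\Phi/\ell\le\Phi_\tau\le0$ and $|\beta'|\le C\beta(\ell^{-1}+m/d)$. For $q>4R_1$ there holds $\phi_\tau\le0$ and $|\Delta\phi|\le C\ell^{-2}\Phi$. For $q<4R_1$ there holds $|\phi_\tau|+|\Delta\phi|\le C\kappa\beta$. Hence
\[
\int(\varrho|v|^2\phi_\tau+|u|^2\Delta\phi)\le C\kappa S+C\ell^{-2}E .
\]
Further, $|\psi_\tau|\le C(\Phi+\beta)/\ell+C\beta m/d$. The last bound in \eqref{A} gives $\int_{q>3R_1}q^{-3}U\le C(Md)^{1/2}$. Thus
\[
\int(|u|^2-|v|^2)\psi_\tau\le Cm\int q^{-3}U|\psi_\tau|\le C\ell^{-1}E^{\frac12}S^{\frac12}+C\kappa S .
\]

\item[iii)] For the flux, let $A_j:=\{2^j\ell\le\Lambda<2^{j+1}\ell\}$, $j\geq0$, and $A_j':=A_j\cap\operatorname{supp}\nabla\phi$. For both choices of $I$, the set $A_j'$ lies in the layer $|z-z_0|\le2^{j+1}\ell$. By \eqref{A},
\begin{equation}\label{C}
\|U\nabla\phi\|_{L^2(A_j)}\le C\min\{2^{-3j}\kappa,\;2^{-\frac94j}\ell^{-1}E^{\frac12}\}.
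\end{equation}
On $A_j'$ write $p_0=p'+p''$, where $p'$ is generated by the values of $v\otimes v$ in the sets $A_k$ with $|k-j|\le1$. The Calder\'on-Zygmund theorem gives
\[
\|U^2\|_{L^2(A_j)}+\|p'\|_2\le C2^{\frac52j}E^{\frac14}S^{\frac34}.
\]
For $|k-j|\ge2$ the depths of $A_j$ and $A_k$ differ by at least $2^{\max\{j,k\}-1}\ell$. Moreover,
\[
\int_{A_k}|v|^2\le C\min\{2^kM\ell,\;2^{\frac52k}E\}\le C2^{\frac74k}(M\ell E)^{\frac12}.
\]
Minkowski's inequality for the kernel $|x-y|^{-3}$ then yields
\[
\|p''\|_{L^2(A_j')}\le C(2^j\ell)^{\frac12}\sum_k(2^{\max\{j,k\}}\ell)^{-2}\int_{A_k}|v|^2\le C2^{\frac j4}M^{\frac12}\ell^{-1}E^{\frac12}.
\]
We pair $U^2$ and $p'$ with the first bound in \eqref{C}, and $p''$ with the second. Summing over $j$,
\[
\int(|u|^2v+2p_0u)\cdot\nabla\phi\le C\kappa E^{\frac14}S^{\frac34}+CM^{\frac12}\ell^{-2}E .
\]

\item[iv)] In the term with $\nabla p_1$ we use the second bound of \eqref{B} for the factor $m$, and the first one for the factor $m^2$:
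\[
\int|\psi||\nabla p_1||u|\le C\kappa S+CM^{\frac12}\ell^{-1}E^{\frac12}S^{\frac12}.
\]
In the term with $\nabla^2h$ we split the integral at $q=d/2$:
\[
m\int|\psi|q^{-4}U^2\le Cmd^{-1}\|\Phi^{\frac12}U\|_4^2+Cmd^{-4}E\le C\kappa E^{\frac14}S^{\frac34}+CM^{\frac12}\ell^{-2}E .
\]
\end{itemize}
Since $\kappa^4=M^2\ell^{-2}$ and $\kappa\le C_0^{-1/2}$, Young's inequality gives, for large $C_0$ and some $\gamma_1>0$,
\begin{equation}\label{WE0}
\gamma_1\Big[E(t)+\int_s^tS\Big]\le CE(s)+2W\int_s^t\beta Z'+CM^2\int_s^t\ell^{-2}E .
\end{equation}
It remains to bound $\int\beta$, and here we use $W>0$. Multiply the $e$-component of \eqref{MO} by $\beta$ and integrate by parts. As $|\beta'|\le C\beta(1+m)$,
\[
W\int_s^t\beta\le C(\beta m)(s)+C(\beta m)(t)+C\int_s^t\beta(m+m^2).
\]
By Young's inequality and \eqref{A}, $\int_s^t(\beta+\beta m^2)\le C(1+E(s)+E(t)+\int_s^tS)$. Together with \eqref{WE0}, this proves \eqref{WE}.
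\end{proof}

\section{Time behavior of the body: proof of Theorem \ref{TB}}
Let $C_1\geq1$ be a constant, fixed in the next lemma, and let $M:=C_1(2+2C_1)$. We say that $\mathcal H(r)$ holds on a time interval if, for all $\tau\le t$ in that interval,
\[
\int_{z>Z(t)-r}|v(t)|^2dx\le C_1r\qquad\mbox{and}\qquad Z(\tau)-Z(t)\le C_1r .
\]
The second condition says that the body does not rise by more than $C_1r$. Given $r$, $t$ and $z_0\ge Z(t)$, in this section we use \eqref{PH} with
\begin{equation}\label{CONE}
I=[z_0,\infty),\qquad\ell(\tau)=r\sigma^{\frac59},\qquad\sigma:=1+M^2r^{-2}(t-\tau).
\end{equation}

\begin{lemma}\label{LS}
One can choose $C_1,C_2,r_*$, depending only on $\Sb,\varrho_\circ,g$, so that the following holds. Let $r\ge r_*$, let $s$ be admissible, and let $\mathcal H(R)$ hold on $[s,t]$ for all $R\ge2r$. Then
\begin{equation}\label{LS1}
E(t)+\int_s^t(D+\beta+\beta m^2)\le C_2\Big[1+E(s)+r\Big(1+\frac{z_0-Z(t)}r\Big)^{-\frac32}\Big].
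\end{equation}
If moreover $z_0=Z(t)$ and $E(s)\le r$, the two inequalities of $\mathcal H(r)$ hold for this $t$ and all $\tau\in[s,t]$.
\end{lemma}
\begin{proof}
In this proof the constants $C$ do not depend on $C_1$, while $r_*$ is taken large in terms of $C_1$. On $[s,t]$ we have $Z(\tau)\le z_0+2C_1r$. So, for $R\geq r$, the set $\{z>z_0-R\}$ is contained in $\{z>Z(\tau)-(2+2C_1)R\}$. Also $m^2\le2C_1r$. Hence \eqref{HY} holds. From \eqref{CONE},
\[
M^2\int_s^t\ell^{-2}\le9,\qquad\frac{M^2}{2\ell}\le|\ell'|\le\frac{M^2}r,\qquad\int_s^t|\ell'|^{\frac52}\le9M^3r^{-\frac12}\le1 .
\]
Write $\Phi=\chi((z-z_0)/\ell)$, $\Psi(y):=\int_{-\infty}^y\chi$ and $y(\tau):=(Z(\tau)-z_0)/\ell(\tau)$. Then $0\le\Psi(y)\le C(1+|y|)\beta$, and
\[
\beta Z'=(\ell\Psi(y))'-\ell'(\Psi(y)-y\beta)\le(\ell\Psi(y))'+C|\ell'|(1+|y|)\beta .
\]
Set $G:=\gamma E-2W\ell\Psi(y)$. By \eqref{WE} and $M^2/\ell\le2|\ell'|$, for $t'\in[s,t]$,
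\[
G(t')+\gamma\int_s^{t'}(D+\beta+\beta m^2)\le C(1+E(s))+CM^2\int_s^{t'}\ell^{-2}G+\int_s^{t'}C|\ell'|(1+|y|)\beta .
\]
Where $y\le0$, the last integrand is at most $C|\ell'|\beta^{3/5}\le\frac\gamma2\beta+C|\ell'|^{5/2}$. Where $y>0$ we have $y\le2C_1$, so the integrand is at most $\frac\gamma2\beta$ for large $r_*$. Gronwall's lemma gives
\[
G(t)+\frac\gamma2\int_s^t(D+\beta+\beta m^2)\le C(1+E(s)).
\]
Since $\ell(t)=r$ and $y(t)\le0$, this is \eqref{LS1}, with $C_2$ independent of $C_1$.

Let $z_0=Z(t)$ and $E(s)\le r$. The right-hand side of \eqref{LS1} is at most $3C_2r$, and $\Phi(t)\ge2^{-5/4}$ for $z>Z(t)-r$. Since $\beta=1$ where $Z>z_0$,
\[
Z(\tau)-Z(t)\le\int_s^t|Z'|1_{Z>z_0}\le C\int_s^t\beta(1+m^2).
\]
So it suffices to take for $C_1$ a large multiple of $C_2$, and to choose $r_*$ afterwards.
\end{proof}

\noindent{\it Estimates for all times.} Let $r_0:=\max\{r_*,\|v_\circ\|_2^2\}$. On any interval $[0,T]$, property $\mathcal H(R)$ is trivially true for all large $R$. By Lemma \ref{LS} with $s=0$, if it holds for all $R\ge2r$ and $r\ge r_0$, then it holds for all $R\ge r$. After finitely many halvings, $\mathcal H(r)$ holds on $[0,T]$ for all $r\ge r_0$. As $T$ is arbitrary and $m^2\le C_1r_0$, we obtain \eqref{TB1}.

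Given $s\le t$, take $r:=Z(t)-Z(s)+(1+C_1)r_0\ge r_0$ and $z_0=Z(t)$. On $[s,t]$ we have $Z(\tau)\ge Z(s)-C_1r_0\ge z_0-r$, hence $\beta\ge2^{-5/4}$. Then \eqref{LS1} on $[0,t]$ gives $t-s\le Cr$, which is \eqref{TB2}.

\medskip
To remove the dependence on the datum, we show that the body eventually meets a liquid that is almost at rest.

\begin{lemma}\label{LF}
For every sufficiently large $L$ there is $T_L\geq 2L$ with the following property. For $t\ge T_L$ there is an admissible $s\in[t-2L,t-L]$ such that $E(s)\le1$, for $z_0=Z(t)$ and all $r\in[r_*,r_0]$.
\end{lemma}
\begin{proof}
The weights with $r\in[r_*,r_0]$ are bounded by $c$ times the one with $r=r_0$. It is enough to prove for the latter that
\begin{equation}\label{LF1}
E(s)\le cL^{-\frac19}+c\|e^{s\Delta}v_\circ\|_2^2 ,
\end{equation}
since the last term tends to $0$ as $s\to\infty$.

By \eqref{LS1}, $\int_0^tD\le c$. We choose an admissible $s\in[t-2L,t-L]$ with $D(s)\le c/L$. Then $\ell(s)$ is comparable to $L^{5/9}$, and $z_0-Z(s)\ge L/c$ by \eqref{TB2}. By \eqref{TB1} and a dyadic sum, the region $z\le Z(s)$ contributes to $E(s)$ at most $c\ell^{5/2}L^{-3/2}\le cL^{-1/9}$.

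Let $\lambda:=L^{1/4}$. By \eqref{HW}, the field $v-e^{\lambda^2\Delta}v$ contributes at most $c\lambda^2D(s)\le cL^{-1/2}$. It remains to estimate $e^{\lambda^2\Delta}v(s)$ in $L^2(z>Z(s))$, and we use \eqref{RF} on $[0,s]$. At the instant $s-\tau$ the body is at least $\tau/c-c$ above this half-space. Hence, by \eqref{KF}, the norm of $e^{\lambda^2\Delta}v_B$ is at most
\[
c\lambda^{-\frac32}+c\int_0^\infty(\lambda+\tau)^{-\frac32}d\tau\le c\lambda^{-\frac12}.
\]
By Minkowski's inequality, the norm of the nonlinear term is at most
\[
C\int_0^s\!\!\int\frac{|v(s-\tau,x)|^2\,dx\,d\tau}{(\lambda+\sqrt\tau+(Z(s)-z)_+)^{5/2}}\le c\int_0^\infty\big[(\lambda+\sqrt\tau)^{-\frac52}+(\lambda+\tau)^{-\frac32}\big]d\tau\le c\lambda^{-\frac12}.
\]
Here we used \eqref{TB1} separately for $z>Z(s-\tau)$ and for $z\le Z(s-\tau)$. This proves \eqref{LF1}.
\end{proof}

\noindent{\it Estimates for large times.} By \eqref{TB2} we can fix $L$ so large that also $Z(\tau)\le Z(t)$ for $\tau\le t-L$. Suppose that $r\geq r_*$ and that $\mathcal H(R)$ holds on $[T,\infty)$ for all $R\ge2r$. By Lemmas \ref{LS} and \ref{LF}, it holds on $[\max\{T+2L,T_L\},\infty)$ for all $R\ge r$. After finitely many steps, $\mathcal H(r)$ holds on some $[T_0,\infty)$ for all $r\ge r_*$. Since $r_*$ does not depend on $v_\circ$, Theorem \ref{TB} follows.\qed

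\section{Some lemmas on the energy left in the wake}
In this section we use \eqref{PH} with $I=\{z_0\}$ and $\ell\equiv r$. We set $Z(\tau):=\tau$ for $\tau<0$, and denote by $s_0$ the first instant at which $Z=z_0$. We call $a:=\tau-s_0$ the age of the level $z_0$. By Theorem \ref{TB},
\begin{equation}\label{AG}
m\le c,\qquad c^{-1}|a|-c\le|Z(\tau)-z_0|\le c|a|,\qquad\beta|Z'|\le c(1+|a|/r)^{-\frac52}.
\end{equation}

\begin{lemma}\label{LL}
For all $t\ge0$, $z_0\in\R$ and $r\ge1$,
\begin{equation}\label{LL1}
\int_{|z-z_0|<r}|v(t)|^2dx\le c\big(r+(Z(t)-z_0)_+^{1/2}\big).
\end{equation}
\end{lemma}
\begin{proof}
We claim that, for suitable $c_1$ and $r_1$, the integral is at most $c_1r$ whenever $r\ge r_1$ and $t\le s_0+(r/2c_1)^2$. Since $t-s_0\le c(1+(Z(t)-z_0)_+)$, estimate \eqref{LL1} then follows by enlarging $r$.

For $t\le s_0$ the claim follows from \eqref{TB1}. For $t$ in a bounded interval it is trivial when $r$ is large. Suppose it true for all radii $R\geq2r$, and let $t>s_0$. Take an admissible $s\in[s_0-1,s_0]$, or $s=0$ if $s_0<1$. Then $E(s)\le cr$ by \eqref{TB1}. Moreover \eqref{HY} holds on $[s,t]$ with $M=2c_1$, and $M^2(t-s)r^{-2}\le2$, if $r_1$ is large. By \eqref{WE}, \eqref{AG} and Gronwall's lemma, $E(t)\le cr$ with $c$ independent of $c_1$. This determines $c_1$ and closes the induction.
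\end{proof}

We set $Q_r(t,x):=(\max\{0,t-r^2\},t)\times B_r(x)$.

\begin{lemma}\label{LW}
There is $r_2$, depending only on $\Sb,\varrho_\circ,g,\|v_\circ\|_2$, such that for all $(t,x)$ and $r\ge\max\{r_2,\delta(t,x)\}$,
\begin{equation}\label{LW1}
\sup_{0\le\tau\le t}\int_{B_r(x)}|v(\tau)|^2+\iint_{Q_r(t,x)}|\nabla v|^2\le cr,\qquad\iint_{Q_r(t,x)}|v|^2\le\frac{c\,r^3}{\log r}.
\end{equation}
\end{lemma}
\begin{proof}
Take $z_0=x\cdot e$. Since $|x-X(t)|\le c\delta^2$, we have $t-s_0\le cr^2$. By \eqref{LL1}, on $[0,t]$ we have $E\le cr$, and \eqref{HY} holds with $M=c$. Let $\tau_1$ be admissible, $\tau_1\le\tau_2\le t$ and $\tau_2-\tau_1\le cr^2$. Then \eqref{WE} gives
\begin{equation}\label{GR}
E(\tau_2)+\int_{\tau_1}^{\tau_2}D\le c\Big(1+E(\tau_1)+\int_{\tau_1}^{\tau_2}(1+|a|/r)^{-\frac52}d\tau\Big).
\end{equation}
This proves the first estimate in \eqref{LW1}.

Set $a_0:=r^{3/2}$ and $a_1:=r^{7/4}$. The ages in $[-a_0,a_1]$ contribute at most $cr^{11/4}$ to $\int E\,d\tau$. Hence the second estimate follows from
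\begin{equation}\label{CL}
E\le cr^{\frac14}\ \mbox{ for }a\le-a_0,\qquad E\le\frac{cr}{\log r}\ \mbox{ for }a_1\le a\le t-s_0 .
\end{equation}
The first bound is a consequence of \eqref{LS1} with $s=0$, whose weight at the final time dominates the present one.

We prove the second bound, assuming $a_1\le t-s_0$. The ages $a\ge a_0$ contribute at most $cr^{1/4}$ to the last integral in \eqref{GR}. If $s_0+a_0\le0$, we conclude by \eqref{GR} with $\tau_1=0$. Otherwise, it is enough to show that
\begin{equation}\label{HA}
\mathcal X:=\int_{a_0}^{a_1}E(s_0+a)\frac{da}a\le cr .
\end{equation}
Indeed, $\int_{a_0}^{a_1}da/a=\frac14\log r$. So \eqref{HA} gives an admissible $\tau_1$, of age in $[a_0,a_1]$, with $E(\tau_1)\le cr/\log r$, and \eqref{GR} applies.

Let $s:=\max\{0,s_0-a_0\}$, so that $E(s)\le cr^{1/4}$. Let $\tau=s_0+a$ with $a\in[a_0,a_1]$; then $\tau-s\le2a$. Put $\lambda:=A\sqrt a$, with $A\ge1$ to be chosen, and suppose $(A^2+2)a_1\le r^2$. The constants below do not depend on $A$. We write $v(\tau)=(v-e^{\lambda^2\Delta}v)+e^{\lambda^2\Delta}v$, use \eqref{RF} on $[s,\tau]$ in the last term, and list the contributions to $E(\tau)$.
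\begin{itemize}
\item[i)] By \eqref{LL1}, the region $|z-z_0|>a$ gives at most $cr^{5/2}a^{-3/2}\le cr^{1/4}$. We may therefore restrict the other terms to $|z-z_0|<a$.
\item[ii)] By \eqref{HW}, $v-e^{\lambda^2\Delta}v$ gives at most $cA^2aD(\tau)$, and the term with $v(s)$ gives at most $cr^{1/4}$.
\item[iii)] By \eqref{KF}, $\|e^{\lambda^2\Delta}v_B(s,\tau)\|_2^2\le ca^2\lambda^{-3}\le ca^{1/2}$.
\item[iv)] The nonlinear term is bounded pointwise by $C\int_s^\tau k*|v|^2$, where $k(x):=(\lambda+|x|)^{-4}$. At the instants of $[s,\tau]$ and for $|z-z_0|<a$ we have $Z-z\le ca\le c\lambda^2$. Hence \eqref{LL1} gives there $k*|v|^2\le c\lambda^{-3}$. The integral of $k$ over a horizontal plane is at most $C(\lambda+|z|)^{-2}$, so that
\[
k*\Phi\le C\lambda^{-1}\Phi+Cr\Lambda^{-2},\qquad\int\Phi\;k*|v|^2\le C\lambda^{-1}E+c .
\]
By Schwarz's inequality in time, the contribution is at most
\[
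ca\int_s^\tau(\lambda^{-4}E+\lambda^{-3})\le\frac c{A^4a}\int_s^\tau E+ca^{\frac12}.
\]
\end{itemize}
Altogether,
\[
E(\tau)\le cA^2aD(\tau)+\frac c{A^4a}\int_s^\tau E+cr^{\frac78}.
\]
We divide by $a$ and integrate over $[a_0,a_1]$. By \eqref{GR}, $\int D\le cr$. By Fubini's theorem,
\[
\int_{a_0}^{a_1}\frac{da}{a^2}\int_s^{s_0+a}E\le\frac1{a_0}\int_s^{s_0+a_0}E+\mathcal X\le cr+\mathcal X .
\]
Hence $\mathcal X\le cA^2r+cA^{-4}\mathcal X$. We fix $A$ with $cA^{-4}\le\frac12$, and then $r_2$. This proves \eqref{HA}.
\end{proof}

\section{Pointwise behavior of the liquid: proof of Theorem \ref{TD}}
We write $\delta=\delta(t,x)$ and $Q_r=Q_r(t,x)$. The definition of $\delta$ gives $\delta(\tau,y)\ge\delta/2$ on $Q_{\delta/4}$. By \eqref{TB2}, the instants at which $X$ lies in a given ball of radius $r\ge1$ are contained in an interval of length $cr$. Hence, for $k=3,4$,
\begin{equation}\label{LI}
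\int_0^t(\delta+|x-X(s)|)^{-k}ds\le c\,\delta^{1-k}.
\end{equation}
Note also that $|x-X(s)|+\sqrt{t-s}\ge\frac13(\delta+|x-X(s)|)$ if $\delta\ge2$. For $w\geq0$ we set
\begin{equation}\label{KK}
\mathcal K[w](t,x):=\int_0^t\!\!\int\frac{w(\tau,y)\,dy\,d\tau}{(|x-y|+\sqrt{t-\tau})^4}\le C\sum_{r\in2^{\mathbb Z}}r^{-4}\iint_{Q_r}w .
\end{equation}
For large $\delta$, the assumption on $v_\circ$ gives $|e^{t\Delta}v_\circ|\le c(|x|+\sqrt t)^{-\alpha}\le c\delta^{-\alpha}$. From \eqref{KF} and \eqref{LI} we get $|v_B(0,t)|\le c\delta^{-2}$. Therefore \eqref{RF} yields, for all $t$ and almost all $x$ with $\delta$ large,
\begin{equation}\label{PW}
|v|\le c\,\delta^{-\alpha}+C\mathcal K[|v|^2].
\end{equation}

\begin{lemma}\label{LK}
For $1<\mu<4$ we have $\mathcal K[\delta^{-\mu}]\le c(\mu)\delta^{1-\mu}$. Moreover, $\mathcal K[\delta^{-4}]\le c\,\delta^{-3}\log(2\delta)$.
\end{lemma}
\begin{proof}
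For $r\le\delta/4$, the integral of $\delta(\tau,y)^{-\mu}$ over $Q_r$ is at most $Cr^5\delta^{-\mu}$. Let $1\le\lambda\le r$. A point of $Q_r$ with $\delta(\tau,y)\le\lambda$ lies in $[s,s+\lambda^2]\times B_\lambda(X(s))$ for some $s$ with $X(s)\in B_{2r}(x)$. These instants $s$ are covered by $cr/\lambda$ intervals of length $\lambda$, and $|X'|\le c$. So these points form a set of measure at most $cr\lambda^4$. Hence the integral over $Q_r$ is at most $c(\mu)r^{5-\mu}$ if $\mu<4$, and at most $cr\log(2+r)$ if $\mu=4$. We use this bound for $r>\delta/4$ and sum in \eqref{KK}.
\end{proof}

\begin{lemma}\label{LE}
We have $\delta\,\mathcal K[|v|^2](t,x)\to0$ as $\delta(t,x)\to\infty$, uniformly in $(t,x)$.
\end{lemma}
\begin{proof}
By \eqref{LW1}, the radii $r>\delta/4$ contribute to \eqref{KK} at most $c/(\delta\log\delta)$. For the other radii we introduce
\[
Y(r):=\Big(r^{-2}\iint_{Q_r}|v|^3\Big)^{\frac23},\qquad\Pi(r):=\Big(r^{-2}\iint_{Q_r}|p_0-\overline p_0|^{\frac32}\Big)^{\frac23},
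\]
where $\overline p_0(\tau)$ is the mean value on $B_r(x)$.

i) {\it Smallness at the scale $\delta$.} The first estimate in \eqref{LW1} implies $\iint_{Q_\delta}|v|^{10/3}\le c\delta^{5/3}$. Interpolation with the second one gives $Y(\delta)\to0$. The part of $p_0$ generated in $B_\delta(x)$ contributes at most $CY(\delta)$ to $\Pi(\delta/4)$. The oscillation of the other part on $B_{\delta/4}(x)$ is at most
\[
N(\tau):=C\delta\sum_{j\ge1}(2^j\delta)^{-4}\int_{B_{2^j\delta}(x)}|v(\tau)|^2 .
\]
By \eqref{LW1}, $N\le c\delta^{-2}$, and its integral over the time interval of $Q_\delta$ is at most $c/\log\delta$. Hence $\delta\int N^{3/2}d\tau\le c/\log\delta$, and $Y(\delta/4)+\Pi(\delta/4)\to0$.

ii) {\it One step of the iteration.} On $Q_{\delta/4}$ we have $|y-X(\tau)|\ge C^{-1}(\delta+|x-X(\tau)|)$. By \eqref{H} and \eqref{LI}, on this cylinder
\[
|\nabla h|+|\nabla^2h|^{\frac12}+\int\sup_y|\nabla p_1|\,d\tau\le\frac\nu\delta,\qquad\nu:=c\,\delta^{1-\alpha}.
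\]
If the cylinder reaches $\tau=0$, the same bound holds for $|v_\circ|$ on its base. Let $r\le\delta/4$ and rescale so that $r=1$. These quantities are then bounded by $k:=\nu r/\delta$. Assume $Y,\Pi,k\le1$, and let $\theta\le\frac14$.

In \eqref{GEI} we take for $\phi$ the heat kernel $H(\theta^2+t-\tau,x-y)$ times a cut-off function. The cut-off equals $1$ on $Q_{1/2}$ and vanishes for $|y-x|\ge1$ and for $\tau\le t-1$. Then $\beta=0$, $\psi=\phi$, and
\[
|\phi_\tau+\Delta\phi|\le C,\qquad\int\phi\,dy\le1,\qquad\phi\ge C^{-1}\theta^{-3}\ \mbox{ on }Q_\theta .
\]
The initial term is at most $Ck^2$. The term with $\nabla p_1$ is at most $2k\sup_\tau(\int\phi|u|^2)^{1/2}$. Since $\nabla\cdot u=0$, we may subtract $\overline p_0$ from $p_0$. By H\"older's and Young's inequalities,
\[
\theta^{-3}\Big[\sup_\tau\int_{B_\theta}|u|^2+\iint_{Q_\theta}|\nabla u|^2\Big]\le CY+C_\theta\big[(Y+\Pi)^{\frac32}+k^2\big],
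\]
the supremum being taken over the instants of $Q_\theta$. The usual interpolation inequality gives, in the original variables,
\[
Y(\theta r)\le C\theta^2Y(r)+C_\theta\big[(Y(r)+\Pi(r))^{\frac32}+(\nu r/\delta)^2\big].
\]
Splitting $p_0$ into the part generated in $B_r(x)$ and a harmonic function, we also get
\[
\Pi(\theta r)\le C\theta^{\frac53}\Pi(r)+C\theta^{-\frac43}Y(r).
\]
So $\Xi:=Y+\theta^3\Pi$ satisfies
\[
\Xi(\theta r)\le C\theta^{\frac53}\Xi(r)+C_\theta\big[\Xi(r)^{\frac32}+(\nu r/\delta)^2\big].
\]

iii) {\it Conclusion.} Fix $\theta$ with $C\theta^{5/3}\le\frac13\theta^{3/2}$. Let $0<\vep\le\theta^3$ satisfy $C_\theta\vep^{1/2}\le\frac13\theta^{3/2}$. For large $\delta$ we have $\Xi(\delta/4)\le\vep$ by i), and $C_\theta\nu^2\le\frac13\vep\theta^{3/2}$ because $\alpha>1$. By induction, $\Xi(\theta^j\delta/4)\le\vep\theta^{3j/2}$ for all $j\geq0$. Hence
\[
\iint_{Q_r}|v|^2\le Cr^3Y(r)\le C\vep r^3(r/\delta)^{\frac32}\quad\mbox{for }r\le\delta/4 .
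\]
These radii contribute at most $C\vep/\delta$ to \eqref{KK}, and $\vep$ is arbitrarily small.
\end{proof}

We can now prove \eqref{TD1}. Let $\vep>0$. By \eqref{PW} and Lemma \ref{LE}, there is $\delta_0$ such that $|v|\le\vep/\delta$ where $\delta>\delta_0$. At each instant $\tau$, the set $\{\delta\le\delta_0\}$ lies in the ball of center $X(\tau)$ and radius $c\delta_0^2$, where the energy is bounded by \eqref{TB1}. By \eqref{LI},
\begin{equation}\label{NEAR}
\mathcal K[|v|^21_{\delta\le\delta_0}]\le c(\delta_0)\delta^{-3}\quad\mbox{for }\delta\ge c(\delta_0).
\end{equation}
Set $w:=|v|1_{\delta>\delta_0}$. From \eqref{PW},
\[
w\le c_2\delta^{-\alpha}+\mathcal Lw,\qquad\mathcal Lw:=C\vep\,\mathcal K[w/\delta],
\]
with $c_2$ depending on $\delta_0$. For $\delta\le c(\delta_0)$ this inequality holds simply because $w\le\vep$.

By Lemma \ref{LK} we can fix $\vep$ so that $\mathcal L\delta^{-1}\le\frac12\delta^{-1}$ and $\mathcal L\delta^{-\alpha}\le\frac12\delta^{-\alpha}$. Starting from $w\le\vep\delta^{-1}$, after $n$ iterations we find
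\[
w\le2c_2\delta^{-\alpha}+2^{-n}\vep\delta^{-1}.
\]
We let $n\to\infty$ and recall that $\delta>\delta_0$ if $|x-X(t)|>R:=c\delta_0^2$. Theorem \ref{TD} follows.\qed

\section{Asymptotic profile and growth of the energy: proof of Corollary \ref{CO}}
It suffices to prove \eqref{CO1} for large $\delta$, since for large $R$ all its terms are bounded in the region of \eqref{TD1}. We use \eqref{RF} with $s=0$. By the estimate $w\le c\delta^{-2}$, by \eqref{NEAR} and by Lemma \ref{LK}, the nonlinear term is at most $c\delta^{-3}\log(2\delta)$. By \eqref{KF}, the two terms of $v_B$ containing $F_0$ are at most $c\delta^{-3}$.

In the remaining term we replace $\Gamma(t-\tau,x-y)$ by its value at $y=X(\tau)$. By \eqref{F} and \eqref{LI} with $k=4$, the error is at most $c\delta^{-3}$. Since $\langle F,e_j\rangle=\langle F_1,e_j\rangle$, identity \eqref{MO} shows that what is left is
\[
\int_0^t\Gamma(t-\tau,x-X(\tau))\big(We-b'(\tau)\big)d\tau .
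\]
We integrate by parts the term with $b'$. The functions $b$ and $X'$ are bounded, so the derivative in $\tau$ of the kernel is at most $c(\delta+|x-X(\tau)|)^{-4}$. Hence this term is also at most $c\delta^{-3}$, and \eqref{CO1} is proved.

For $\lambda\ge1$, the set $\{x:\delta(t,x)\le\lambda\}$ lies within a distance $\lambda$ from an arc of length $c\min\{\lambda^2,t\}$. Its measure is thus at most $c\min\{\lambda^4,\lambda^3+\lambda^2t\}$. A dyadic sum gives $\int\delta^{-4}dx\le c\log(2+t)$. The energy in $B_R(X(t))$ is bounded by \eqref{TB1}, and so \eqref{TD1} yields $\|v(t)\|_2^2\le c\log(2+t)$.\qed

\begin{thebibliography}{99}\small
\bibitem{B}K. I. Babenko, {\it On stationary solutions of the problem of flow past a body of a viscous incompressible fluid}, Math. USSR Sb., {\bf 20} (1973), 1--25.

\bibitem{BT}Z. Bradshaw and T.-P. Tsai, {\it Global existence, regularity, and uniqueness of infinite energy solutions to the Navier-Stokes equations}, Comm. Partial Differential Equations, {\bf 45} (2020), 1168--1201.

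\bibitem{CKN}L. Caffarelli, R. Kohn and L. Nirenberg, {\it Partial regularity of suitable weak solutions of the Navier-Stokes equations}, Comm. Pure Appl. Math., {\bf 35} (1982), 771--831.

\bibitem{CM}F. Crispo and P. Maremonti, {\it On the spatial asymptotic decay of a suitable weak solution to the Navier-Stokes Cauchy problem}, arXiv:1507.06448.

\bibitem{D1}P. Deuring, {\it Spatial decay of time-dependent incompressible Navier-Stokes flows with nonzero velocity at infinity}, SIAM J. Math. Anal., {\bf 45} (2013), 1388--1421.

\bibitem{D2}P. Deuring, {\it Pointwise spatial decay of weak solutions to the Navier-Stokes system in 3D exterior domains}, J. Math. Fluid Mech., {\bf 17} (2015), 199--232.

\bibitem{E}T. Eiter, {\it On the spatially asymptotic structure of time-periodic solutions to the Navier-Stokes equations}, arXiv:2005.13268.

\bibitem{ERFM}P. Ern, F. Risso, D. Fabre and J. Magnaudet, {\it Wake-induced oscillatory paths of bodies freely rising or falling in fluids}, Annu. Rev. Fluid Mech., {\bf 44} (2012), 97--121.

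\bibitem{EMT}S. Ervedoza, D. Maity and M. Tucsnak, {\it Large time behaviour for the motion of a solid in a viscous incompressible fluid}, Math. Ann., {\bf 385} (2023), 631--691.

\bibitem{FL}P. G. Fern\'andez-Dalgo and P. G. Lemari\'e-Rieusset, {\it Weak solutions for Navier-Stokes equations with initial data in weighted $L^2$ spaces}, Arch. Ration. Mech. Anal., {\bf 237} (2020), 347--382.

\bibitem{F}R. Finn, {\it On the exterior stationary problem for the Navier-Stokes equations, and associated perturbation problems}, Arch. Rational Mech. Anal., {\bf 19} (1965), 363--406.

\bibitem{G}G. P. Galdi, {\it On the motion of a rigid body in a viscous liquid: a mathematical analysis with applications}, Handbook of Mathematical Fluid Dynamics, Vol. I, North-Holland (2002), 653--791.

\bibitem{GK}G. P. Galdi and M. Kyed, {\it Steady-state Navier-Stokes flows past a rotating body: Leray solutions are physically reasonable}, Arch. Ration. Mech. Anal., {\bf 200} (2011), 21--58.

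\bibitem{Gr}H.-C. Grunau, {\it Boundedness for large $|x|$ of suitable weak solutions of the Navier-Stokes equations with prescribed velocity at infinity}, Comm. Math. Phys., {\bf 151} (1993), 577--587.

\bibitem{HM}T. Hishida and P. Maremonti, {\it Navier-Stokes flow past a rigid body: attainability of steady solutions as limits of unsteady weak solutions, starting and landing cases}, arXiv:1704.00452.

\bibitem{KMT}K. Kang, H. Miura and T.-P. Tsai, {\it Short time regularity of Navier-Stokes flows with locally $L^3$ initial data and applications}, Int. Math. Res. Not. (2021), 8763--8805.

\bibitem{K}G. H. Knightly, {\it On a class of global solutions of the Navier-Stokes equations}, Arch. Rational Mech. Anal., {\bf 21} (1966), 211--245.

\bibitem{L}J. Leray, {\it Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math., {\bf 63} (1934), 193--248.

\bibitem{MP}P. Maremonti and F. Palma, {\it On the interaction between a rigid-body and a viscous-fluid: existence of a weak solution and a suitable Th\'eor\`eme de Structure}, arXiv:2602.11787.

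\bibitem{Sc}M. E. Schonbek, {\it $L^2$ decay for weak solutions of the Navier-Stokes equations}, Arch. Rational Mech. Anal., {\bf 88} (1985), 209--222.

\bibitem{S}D. Serre, {\it Chute libre d'un solide dans un fluide visqueux incompressible. Existence}, Japan J. Appl. Math., {\bf 4} (1987), 99--110.

\bibitem{We}H. F. Weinberger, {\it On the steady fall of a body in a Navier-Stokes fluid}, Proc. Sympos. Pure Math., {\bf 23} (1973), 421--439.

\bibitem{W}J. Wolf, {\it On the local pressure of the Navier-Stokes equations and related systems}, Adv. Differential Equations, {\bf 22} (2017), 305--338.
\end{thebibliography}
\end{document}
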